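\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tO}{\widetilde O}
\newcommand{\cC}{\mathcal C}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\SN}{\mathrm{SN}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\vol}{\operatorname{vol}}
\title{Limit shape and complexity of coexistence regions near globally resonant homoclinic tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planar map with a globally resonant homoclinic tangency (GRHT) can have infinitely many stable single-round periodic orbits. We describe the parameter region in which consecutive orbits of this family coexist, as the largest index $n$ tends to infinity. The results hold for general smooth unfoldings with two, three or four parameters, uniformly in the number of orbits. After an explicit rescaling the region approaches an explicit convex polytope. Its volume is asymptotic to a constant times $\alpha^{3n}/n$, $\alpha^{4n}$ or $\alpha^{4n}/n$ respectively, where $\alpha$ is the modulus of the stable eigenvalue, and we identify the constants. With two parameters we obtain closed formulas for the area and the number of vertices. With two or three parameters the number of faces stays bounded, however many orbits coexist. With four parameters it grows logarithmically. If the eigenvalues are positive and at least $\log_{1/\alpha}n$ orbits coexist, the four-dimensional region has asymptotically $\frac12(\log_{1/\alpha}n)^2$ vertices.
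\end{abstract}

\section*{Introduction}

A dynamical system is multistable when it has several attractors at the same parameter value. How hard it is to find a prescribed collection of attractors depends on the size and shape of the parameter region in which they coexist. Homoclinic tangencies are a basic source of such regions. Gavrilov and Shilnikov \cite{GS72} showed that a dissipative tangency unfolds into a cascade of single-round sinks, whose stability intervals are generically disjoint. Newhouse \cite{Ne74} obtained infinitely many coexisting sinks from secondary tangencies; see \cite{Be16,MT26} for later developments.

Global resonance is a different mechanism, in which the single-round orbits themselves coexist. Gonchenko and Shilnikov \cite{GS05} found it for elliptic orbits of area-preserving maps, and its conservative unfoldings are studied in \cite{DGG}. For general planar maps, Muni, McLachlan and Simpson \cite{MMS21} showed that infinitely many single-round sinks occur in codimension three if the saddle reverses orientation, and in codimension four if it preserves orientation. In \cite{MMS22} they found the scaling of the stability intervals along straight lines in parameter space, and left the shape of the coexistence regions open; see also \cite{Thesis}. Simpson \cite{Si14} gave scaling laws for piecewise-linear maps.

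The closest work is that of Muni \cite{Mu25}, who studied two-dimensional slices for one explicit family, the GRHT map. He approximated the bifurcation curves by straight lines, concluded that the region is a convex polygon, and computed its area and number of vertices numerically. He left open both the analysis of the vertex counts and the codimension-four case.

We treat both problems for general smooth families. The main contributions are the following.
\begin{itemize}
\item The whole coexistence region in a fixed neighbourhood of the tangency is reduced to explicit inequalities with exponentially small $C^1$ errors (Theorem~\ref{th:ident}).
\item With three parameters we find the limit polytope and the volume, and show that a bounded number of orbits determines the region (Theorem~\ref{th:three}).
\item With two parameters we give formulas for the area and the number of vertices (Theorem~\ref{th:two}). For the GRHT map, the region turns out to be convex only in the limit.
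\item With four parameters we find the limit polytope, the volume, the number of faces up to a bounded error, and the asymptotic number of vertices (Theorems~\ref{th:four} and~\ref{th:vert}).
\end{itemize}

The setting is described in \S\ref{sec:map}. The bifurcations of a single orbit are located in \S\ref{sec:pert}, and the coexistence regions are studied in \S\ref{sec:comp}. We end with some open questions.

\section{The GRHT map and general unfoldings}\label{sec:map}

\subsection{Conditions for infinite coexistence}

We use the setting of \cite{MMS22}. Let $f_\mu$, $\mu\in\mathbb R^d$, be a family of planar maps with a saddle at the origin, with eigenvalues $0<|\lambda|<1<|\sigma|$. On a bounded neighbourhood $\mathcal N$ of the origin, $f_\mu$ equals
\begin{equation}\label{eq:T0}
T_0(x,y)=\begin{bmatrix}\lambda x\,(1+a_1xy+x^2y^2F(x,y,\mu))\\ \sigma y\,(1+b_1xy+x^2y^2G(x,y,\mu))\end{bmatrix}.
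\end{equation}
The open set $\mathcal N$ contains the points $(\lambda(0)^i,0)$, $i\ge0$, and $(0,\sigma(0)^{-i})$, $i\ge1$. Near $(0,1)$, an iterate $f_\mu^m$ equals
\begin{equation}\label{eq:T1}
T_1(x,1+z)=\begin{bmatrix}1+c_1x+c_2z+O(|(x,z)|^2)\\ d_0+d_1x+d_3x^2+d_4xz+d_5z^2+O(|(x,z)|^3)\end{bmatrix}.
\end{equation}
All coefficients depend on $\mu$, and all functions have bounded derivatives up to order five. We take \eqref{eq:T0} and \eqref{eq:T1} as hypotheses. The first is the usual finitely smooth normal form near $|\lambda\sigma|=1$ \cite{IY,MMS22}, and it has $a_1\equiv b_1\equiv0$ when $\lambda(0)\sigma(0)=-1$. At a quadratic tangency the second is reached by a $\mu$-dependent scaling of the axes.

Put
\[
\Delta=(1-c_2-d_1d_4)^2-4d_5(d_3+c_1d_1),\qquad A=\tfrac14\Delta,\qquad B=(1-c_2)^2-\tfrac14\Delta .
\]
At $\mu=0$ we assume
\begin{equation}\label{eq:H}
d_0=0,\quad |\lambda\sigma|=|d_1|=1,\quad a_1+b_1=0,\quad d_5\ne0,\quad 0<|c_2|<1,\quad A>0,\quad B>0,
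\end{equation}
with $d_1=1$ if $\lambda\sigma=1$. These are the sufficient conditions for infinite coexistence in \cite{MMS21}, together with local invertibility, $c_2\neq0$.

Let $K$ be the set of positive integers $k$ with $(\lambda\sigma)^k=d_1$ at $\mu=0$. It is a progression of step $p$, where $p=1$ if $\lambda(0)\sigma(0)=1$ and $p=2$ otherwise. From now on $A$ and $B$ denote the values at $\mu=0$, and
\[
\alpha=|\lambda(0)|,\qquad \rho=\sigma(0)^{-p},\qquad \omega=\min(A,B).
\]
Thus $\rho>0$ unless both eigenvalues are negative.

The four equalities in \eqref{eq:H} are unfolded by
\[
(\nu_1,\nu_2,\nu_3,\nu_4)=d_5\cdot\big(d_0,\ \log|\lambda\sigma|,\ \log|d_1|,\ a_1+b_1\big).
\]
We assume that $d\in\{2,3,4\}$ and that
\[
\mathcal J=\left|\det\frac{\partial(\nu_1,\dots,\nu_d)}{\partial\mu}(0)\right|\ne0,
\]
so that $\nu=(\nu_1,\dots,\nu_d)$ is a coordinate system. The case $d=4$ requires $\lambda(0)\sigma(0)=1$.

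\subsection{The GRHT map}

The family studied in \cite{MMS22,Mu25} has $m=1$ and
\[
T_0=\begin{bmatrix}(\alpha+\mu_2)x\,(1+(a_*+\mu_4)xy)\\ \alpha^{-1}y\,(1-a_*xy)\end{bmatrix},\qquad
T_1=\begin{bmatrix}1+c_2z\\ \mu_1+(1+\mu_3)x+d_5z^2\end{bmatrix}.
\]
The two pieces are joined across a strip that the homoclinic orbit avoids. If $0<|c_2|<1$ and $d_5\ne0$, the hypotheses hold for each $d$ when $\mu_i=0$ for $i>d$. In this case
\begin{equation}\label{eq:toy}
\rho=\alpha,\qquad A=\tfrac14(1-c_2)^2,\qquad B=3A,\qquad \mathcal J=|d_5|^d/\alpha .
\end{equation}

\section{Perturbations of the tangency}\label{sec:pert}

Fix $\theta\in(\alpha,1)$, then a small $r_0>0$, and then a small box $U$ about $\nu=0$. The letters $C,c$ denote positive constants that depend only on the family and on these choices.

An \emph{$\SR_k$ orbit} (single-round orbit) is a periodic orbit containing points $(x_i,y_i)=T_0^i(x_0,y_0)$, $0\le i\le k$, which lie in $\mathcal N$ for $i<k$ and satisfy
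\begin{equation}\label{eq:seg}
|x_0-1|<r_0,\qquad |y_k-1|<r_0,\qquad |x_iy_i|<r_0,
\end{equation}
and $T_1(x_k,y_k)=(x_0,y_0)$. It is a \emph{sink} if both multipliers lie inside the unit circle. The saddle-node set $\SN_k$ and the period-doubling set $\PD_k$ consist of the parameters at which an $\SR_k$ orbit has a multiplier $1$ or $-1$, respectively.

For $k\in K$ write
\[
\epsilon=\sigma^{-k},\qquad \gamma=(\lambda\sigma)^k,\qquad \beta=d_1\gamma=e^{(\nu_3+k\nu_2)/d_5},\qquad \Gamma=\sum_{l=0}^{k-1}(\lambda\sigma)^l ,
\]
and $\hat\epsilon=\max(|\lambda|^k,|\epsilon|)$. The symbol $\tO(h)$ denotes a function that, with its first derivatives in all variables and parameters, is bounded by $Ck^C|h|$.

The method of this section is classical. It combines Shilnikov's cross form with a rescaling of the return map \cite{GG04,GTS07}, and the resulting quadratic appears in \cite{MMS22} for exponentially small $\mu$. We give proofs because we need $C^1$ estimates on the fixed set $U$.

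\subsection{Passage near the saddle}

\begin{lemma}\label{le:cross}
For large $k$, $\mu\in U$ and $|X-1|,|Y-1|<r_0$, exactly one orbit segment of $T_0$ satisfies \eqref{eq:seg}, $x_0=X$ and $y_k=Y$. It has $x_k=\phi(X,Y)$ and $y_0=\psi(X,Y)$, where
\[
\phi=\lambda^kX\big(1+a_1\Gamma\epsilon XY+\tO(\hat\epsilon^2)\big),\qquad
\psi=\epsilon Y\big(1-b_1\Gamma\epsilon XY+\tO(\hat\epsilon^2)\big).
\]
The $X$- and $Y$-derivatives of the remainders are also $\tO(\hat\epsilon^2)$.
\end{lemma}

\begin{proof}
Write $x_i=\lambda^iXe^{\zeta_i}$ and $y_i=\sigma^{i-k}Ye^{\zeta_i'}$. Taking logarithms in \eqref{eq:T0} gives
\begin{equation}\label{eq:bvp}
\zeta_i=\sum_{l=0}^{i-1}\big(a_1x_ly_l+x_l^2y_l^2\hat F(x_l,y_l,\mu)\big),\qquad
\zeta_i'=-\sum_{l=i}^{k-1}\big(b_1x_ly_l+x_l^2y_l^2\hat G(x_l,y_l,\mu)\big).
\end{equation}
Here $\hat F,\hat G$ are $C^5$, and we extend them to the plane with bounded derivatives. Any segment satisfying \eqref{eq:seg} has $|x_i|\le2\theta^i$ and $|y_i|\le2\theta^{k-i}$. Hence $(\zeta,\zeta')$ is $O(k\theta^k)$ and lies in the unit ball of the maximum norm.

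On that ball $|x_ly_l|\le C\hat\epsilon$, and each $\mu$-derivative costs at most a factor $Ck$. So the right side of \eqref{eq:bvp} and its derivatives up to order two in $(\zeta,\zeta',X,Y,\mu)$ are $O(k^3\hat\epsilon)$. It is therefore a contraction, and its fixed point is $O(k^C\hat\epsilon)$ together with two derivatives. The corresponding points are close to the homoclinic orbit, so they lie in $\mathcal N$ for $i<k$. Substituting $x_ly_l=(\lambda\sigma)^l\epsilon XY+O(k^C\hat\epsilon^2)$, also valid with two derivatives, into \eqref{eq:bvp} gives the formulas.
\end{proof}

\subsection{Bifurcations of single-round orbits}

Define
\begin{align*}
P&=1-c_2\beta-d_4\gamma,\\
Q&=d_5\big[\sigma^{2k}d_0+\sigma^k(\beta-1)+(a_1\beta+b_1)\Gamma+c_1\beta\gamma+d_3\gamma^2\big].
\end{align*}

\begin{theorem}\label{th:single}
Let $k\in K$ be large and $\mu\in U$.

(i) If there is an $\SR_k$ sink, then $|d_0+d_1\lambda^k-\sigma^{-k}|\le Ck\sigma^{-2k}$.

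(ii) On the set $|\beta-1|<r_0$ there are functions
\[
E_k^+=Q-\tfrac14P^2+\tO(\epsilon),\qquad E_k^-=Q-\tfrac14P^2+(1-c_2\beta)^2+\tO(\epsilon)
\]
such that an $\SR_k$ sink exists if and only if $E_k^+<0<E_k^-$. On this set $\SN_k=\{E_k^+=0\}$ and $\PD_k=\{E_k^-=0\}$.
\end{theorem}

\begin{proof}
The $\SR_k$ orbits correspond to the zeros of $W(X,Y)=T_1(\phi,Y)-(X,\psi)$. Let $\tau$ and $\delta$ be the trace and determinant of $D(T_1\circ T_0^k)$ at $(X,\psi)$. We have
\[
DT_0^k=\frac1{\psi_Y}\begin{bmatrix}\phi_X\psi_Y-\phi_Y\psi_X&\phi_Y\\-\psi_X&1\end{bmatrix}.
\]
Its determinant is $\phi_X/\psi_Y=\gamma(1+o(1))$, and $\det DT_1=-c_2d_1+O(r_0)$. Thus $|\delta|\ge|c_2|\beta/2$, and a sink requires $\beta\le2/|c_2|$. We may assume this bound in both parts. Then $\hat\epsilon=O(\epsilon)$, $\Gamma=O(k)$ and $\delta=O(1)$.

Every entry of $DT_0^k$ except $1/\psi_Y$ is now $\tO(\epsilon)$. So $\tau=\partial_yT_{1,2}/\psi_Y+\tO(\epsilon)$, where $T_{1,2}$ is the second component of $T_1$. A sink, or an orbit with a multiplier $\pm1$, has $|\tau|\le1+|\delta|$. Since $\partial_yT_{1,2}=2d_5z+O(|\epsilon|+z^2)$ with $z=Y-1$, such an orbit has $z=O(\epsilon)$. We may therefore put $Y=1+\epsilon Z/d_5$, with $Z$ in a large fixed interval.

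As $\partial_XW_1=-1+\tO(\epsilon)$, the equation $W_1=0$ has the unique solution
\[
X=1+\epsilon(c_1\gamma+c_2Z/d_5)+\tO(\epsilon^2).
\]
Along it, Lemma~\ref{le:cross} and \eqref{eq:T1} give
\begin{gather*}
E(Z):=d_5\epsilon^{-2}W_2=Z^2-PZ+Q+\tO(\epsilon),\\
\tau=2Z+d_4\gamma+\tO(\epsilon),\qquad \delta=-c_2\beta+\tO(\epsilon).
\end{gather*}
A zero of $E$ forces $Q=O(1)$, which proves (i).

In (ii) we have $|\delta|<1$, and
\[
1-\tau+\delta=P-2Z+\tO(\epsilon),\qquad 1+\tau+\delta=2Z-P+2(1-c_2\beta)+\tO(\epsilon).
\]
These are strictly monotone in $Z$. Their zeros are $Z^+=P/2+\tO(\epsilon)$ and $Z^-=P/2-(1-c_2\beta)+\tO(\epsilon)$, respectively. The sinks are exactly the zeros of $E$ in $(Z^-,Z^+)$. Since $\det DW=(1-\tau+\delta)\psi_Y$, we have
\[
E'(Z)=\frac{\psi_Y}{\epsilon\,\partial_XW_1}\,(1-\tau+\delta)<0\qquad\text{on }(Z^-,Z^+).
\]
So (ii) holds with $E_k^\pm=E(Z^\pm)$.
\end{proof}

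\section{Complexity of the coexistence regions}\label{sec:comp}

\noindent\textbf{Definition.} Let $n\in K$. The \emph{coexistence region} $\cC_{n,N}$ is the set of $\mu\in U$ for which $f_\mu$ has an $\SR_k$ sink for each
\[
k=n-pj,\qquad 0\le j\le N.
\]
One of the corresponding $2(N+1)$ sets $\SN_k$, $\PD_k$ is a \emph{face} if, near some point, it is a $C^1$ hypersurface that coincides with $\partial\cC_{n,N}$. A \emph{vertex} is a point of $\overline{\cC}_{n,N}$ lying on at least $d$ of these sets. The numbers of faces and vertices are $\eta_f$ and $\eta_v$.

\medskip
In the notation of \cite{Mu25}, $k_{\max}=n$ and $k_{\min}=n-pN$. Throughout, $n$ is large, $N\ge\max(2,d-1)$, and $n-pN\ge k_0$ for a constant $k_0$ chosen below. \emph{All estimates are uniform in $N$.} Volumes of parameter sets are measured in $\mu$.

\subsection{Identification of the region}

Let $d=3$ or $4$. Put $\bar\nu=0$ if $d=3$, and $\bar\nu=(0,0,0,\nu_4)$ if $d=4$. A bar denotes evaluation at $\bar\nu$, and $\bar\rho=\bar\sigma^{-p}$. Define
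\[
u=\bar\sigma^{2n}\nu_1,\qquad v=\bar\sigma^n(\nu_3+n\nu_2),\qquad s=-p\,\bar\sigma^n\nu_2 .
\]
For $d=3$ let $t=0$ and $\xi=(u,v,s)$. For $d=4$ let $t=n\nu_4$ and $\xi=(u,v,s,t)$. The map $\Xi_n:\mu\mapsto\xi$ is a diffeomorphism of $U$ onto its image. Put
\[
g_j=u\bar\rho^{2j}+(v+sj)\bar\rho^{j},\qquad \ell_j=g_j+t\,(1-j/n).
\]

\begin{theorem}\label{th:ident}
The set $\Xi_n(\cC_{n,N})$ lies in a ball $\mathcal B$ independent of $n$ and $N$. In $\mathcal B$, an $\SR_{n-pj}$ sink exists if and only if
\begin{equation}\label{eq:main}
-\bar B+e_j^-(\xi)<\ell_j<\bar A+e_j^+(\xi),
\end{equation}
where $\|e_j^\pm\|_{C^1}\le C\theta^{n-pj}$. Equality on the right defines $\SN_{n-pj}$, and equality on the left defines $\PD_{n-pj}$.
\end{theorem}

\begin{proof}
Let $\mu\in\cC_{n,N}$, $\beta_n=d_1(\lambda\sigma)^n$ and $h=n|\sigma|^{-n}$. Theorem~\ref{th:single}(i) gives
\[
\sigma^nd_0+\beta_n\lambda^{-pj}-\sigma^{pj}=O(h),\qquad j=0,1,2.
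\]
Taking differences,
\[
\beta_n(\lambda^{-p}-1)=\sigma^p-1+O(h),\qquad \lambda^{-p}\beta_n(\lambda^{-p}-1)=\sigma^p(\sigma^p-1)+O(h).
\]
Hence $\lambda^{-p}=\sigma^p+O(h)$, then $\beta_n=1+O(h)$, and then $\sigma^nd_0=O(h)$. In other words $\nu_2$, $\nu_3+n\nu_2$ and $\sigma^n\nu_1$ are $O(h)$. So $\nu-\bar\nu$ is exponentially small, $\sigma^n/\bar\sigma^n\to1$, and $(u,v,s)=O(n)$.

Now work on the part of $U$ where $|(u,v,s)|<n^2$. There $\nu-\bar\nu$ and its $\xi$-derivatives are $O(n^C|\bar\sigma|^{-n})$, and $\partial\nu/\partial\xi$ is bounded. In particular Theorem~\ref{th:single}(ii) applies to every $k=n-pj\ge k_0$. Up to errors that are $O(n^C|\bar\sigma|^{-n})$ in $C^1$,
\[
d_5\big[\sigma^{2k}d_0+\sigma^k(\beta-1)\big]=\bar\sigma^{2k}\nu_1+\bar\sigma^k(\nu_3+k\nu_2)=g_j .
\]
The other terms of $Q-P^2/4$, and the term $(1-c_2\beta)^2$, have first and second $\nu$-derivatives of size $O(n^C)$. With an error of the same size they can be evaluated at $\bar\nu$. There $\beta=1$ and $\gamma=d_1=\pm1$, so they equal $t(1-j/n)-\bar A$ and $\bar A+\bar B$, respectively. The remainders $\tO(\epsilon)$ are $O(\theta^k)$ in $C^1$. This proves \eqref{eq:main}.

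Finally, \eqref{eq:main} bounds $\ell_0,\dots,\ell_{d-1}$. The matrix that expresses these in terms of $\xi$ is within $O(1/n)$ of a confluent Vandermonde matrix with nodes $\bar\rho^2,\bar\rho,\bar\rho$, and also $1$ if $d=4$. Its inverse is bounded, so $\xi$ is bounded.
\end{proof}

We choose $k_0$ so that $|e_j^\pm|\le\omega/10$. The constant in the error bound does not depend on the radius of $\mathcal B$, so we take $\mathcal B$ large enough to contain the bounded sets used below. We then fix $J\ge3$ such that
\begin{equation}\label{eq:J}
|g_j|\le\omega/4\quad\text{on }\mathcal B\text{ for all }j\ge J.
\end{equation}

We shall also use the following consequence of Rolle's theorem. For $0<\varrho<1$, a nonzero element of
\[
\mathcal T_\varrho=\operatorname{span}\{1,\ x,\ \varrho^x,\ x\varrho^x,\ \varrho^{2x}\}
\]
has at most four real zeros, counted with multiplicity. It has at most three if the term $x$ is absent.

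\subsection{Three-parameter regions}

Consider the bounded convex polytope
\[
\mathcal P_N=\{(u,v,s):\ -B<u\rho^{2j}+(v+sj)\rho^j<A,\ \ 0\le j\le N\}.
\]
Call it \emph{nondegenerate} if no point of its closure lies on four of the defining planes.

\begin{theorem}\label{th:three}
Let $d=3$.

(i) If $f_\mu$, $\mu\in U$, has $\SR_k$ sinks for $k=n,n-p,n-2p$, then it has one for every $k\in K$ with $k_0\le k\le n-pJ$. In particular $\cC_{n,N}=\cC_{n,J}$ for $N\ge J$. Moreover $\eta_f\le2J$.

(ii) We have $(1-C\theta^n)\mathcal P_N\subset\Xi_n(\cC_{n,N})\subset(1+C\theta^n)\mathcal P_N$, and
\[
\vol\cC_{n,N}=\frac{\vol\mathcal P_N}{p\,\mathcal J}\,\alpha^{4n}\big(1+O(\theta^n)\big).
\]

(iii) If $\mathcal P_N$ is nondegenerate, then the faces and vertices of $\cC_{n,N}$ correspond bijectively to those of $\mathcal P_N$, and $\eta_v=2\eta_f-4$. For each $\rho>0$, nondegeneracy fails for at most countably many ratios $B/A$.
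\end{theorem}

\begin{proof}
Here $\ell_j=g_j$. By \eqref{eq:J}, the inequalities \eqref{eq:main} with $j\ge J$ hold on all of $\mathcal B$, and so do the corresponding inequalities of $\mathcal P_N$. This gives (i). The remaining inequalities differ from those of $\mathcal P_N$ by $O(\theta^n)$ in $C^1$, which gives the inclusions. The volume follows from $|\det\partial\xi/\partial\nu|=p\alpha^{-4n}$ and $\mu=O(\theta^n)$.

Suppose $\mathcal P_N$ is nondegenerate. Each vertex then lies on exactly three planes, which have independent normals. Every plane that meets $\overline{\mathcal P}_N$ contains a vertex, and every point of $\overline{\mathcal P}_N$ on three planes is a vertex. By the inverse function theorem, the three perturbed defining functions are coordinates near each vertex, and the other inequalities stay strict there. So each vertex persists uniquely, together with its three faces. By compactness no other vertex or face appears for large $n$. Euler's formula gives $\eta_v=2\eta_f-4$.

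Finally let $\rho>0$, and suppose that four planes have a common point. Their indices $j_1,\dots,j_4$ are distinct, and there is a nontrivial relation $\sum m_ag_{j_a}\equiv0$ with coefficients depending only on $\rho$. The bound on zeros shows that $\sum m_a\ne0$. At the common point $A\sum'm_a=B\sum''m_a$, where the sums run over the upper and the lower planes. These sums are not both zero, so the equation holds for at most one ratio $B/A$.
\end{proof}

\subsection{Variation of the planar region with parameters}

Let $\rho>0$ and $q_j=\rho^{-j}-1$. For $T>0$ define
\begin{align*}
M&=M(T)=\max\{j:\ 1\le j\le N,\ q_{j-1}q_j<T\},\\
\Phi(T)&=(1+q_M)\Big(T+\frac{T^2}{2q_M}\Big)-\frac12\sum_{j=2}^{M}q_{j-1}q_j(q_j-q_{j-1}).
\end{align*}
Put $T_A=1+B/A$ and $T_B=1+A/B$.

\begin{theorem}\label{th:two}
Let $d=2$ and $\rho>0$. Then
\[
\operatorname{area}\cC_{n,N}=\frac{A^2\Phi(T_A)+B^2\Phi(T_B)}{\mathcal J}\cdot\frac{\alpha^{3n}}{n}\,\big(1+O(1/n)\big).
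\]
Suppose also that no product $q_{j-1}q_j$ equals $T_A$ or $T_B$. Then the faces are $\SN_{n-pj}$ for $0\le j\le M(T_A)$ and $\PD_{n-pj}$ for $0\le j\le M(T_B)$, and
\[
\eta_v=2+M(T_A)+M(T_B).
\]
\end{theorem}

\begin{proof}
The preceding proofs use only the pair $(T_0,T_1)$. We may therefore add a parameter by multiplying $d_1$ by $e^{\mu_3}$, and apply Theorem~\ref{th:ident} with $d=3$. The original family is a smooth graph on which $\nu_3=O(|\nu_1|+|\nu_2|)$. Use the coordinates $u$ and $w=n\sigma(0)^n\nu_2$ on it.

In the coexistence region $u$ and $s$ are bounded. Hence so is $\sigma(0)^n\nu_3$, and so is $w=v-\sigma(0)^n\nu_3$. For bounded $(u,w)$ we have $\xi=(u,w,0)+O(1/n)$ in $C^1$. The inequalities with $j\geq J$ hold automatically. The others are $O(1/n)$ perturbations, in $C^1$, of those defining the polygon
\[
\Pi=\{(u,w):\ -B<u\rho^{2j}+w\rho^j<A,\ \ 0\le j\le N\}.
\]
The Jacobian of $\mu\mapsto(u,w)$ has modulus $n\alpha^{-3n}\mathcal J(1+O(\theta^n))$. It remains to describe $\Pi$.

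Use the area-preserving coordinates $(u,a)$ with $a=u+w$. The inequality with $j=0$ is $-B<a<A$. Write $a=A(1-y)=-B(1-y')$, so that $0<y<T_A$ and $0<y'<T_B$. The inequality with index $j\ge1$ becomes
\[
-A\Big(1+y+q_j+\frac y{q_j}\Big)<u<B\Big(1+y'+q_j+\frac{y'}{q_j}\Big).
\]
The left side is negative and the right side is positive on $-B\le a\le A$. So the two envelopes do not meet, and both lines $a=A$ and $a=-B$ give edges.

The lines $q_j+y/q_j$ with indices $j-1$ and $j$ cross at $y=q_{j-1}q_j$, and these values increase strictly with $j$. Hence on $[0,T]$
\[
\min_{1\le j\le N}\Big(q_j+\frac y{q_j}\Big)=q_M+\frac y{q_M}-\sum_{j=2}^M\Big(\frac1{q_{j-1}}-\frac1{q_j}\Big)\max(q_{j-1}q_j-y,\,0).
\]
This function has exactly $M(T)$ linear pieces. Adding $1+y$ and integrating over $[0,T]$ gives $\Phi(T)$, so $\Pi$ has area $A^2\Phi(T_A)+B^2\Phi(T_B)$. Under the extra hypothesis no three lines meet in $\overline\Pi$. The edges and vertices then persist as in Theorem~\ref{th:three}(iii).
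\end{proof}

For the $(\mu_1,\mu_2)$-plane of the GRHT map, \eqref{eq:toy} gives
\[
\eta_v=2+M(4)+M(4/3),\qquad
\operatorname{area}\cC_{n,N}\sim\frac{(1-c_2)^4}{16d_5^2}\big[\Phi(4)+9\Phi(4/3)\big]\frac{\alpha^{3n+1}}n ,
\]
where the first formula excludes a discrete set of $\alpha$. The limiting count does not depend on $c_2$ or $d_5$, and it is nondecreasing in $\alpha$.

For $\alpha=0.8$ and $N\ge5$ we have $M(4)=5$ and $M(4/3)=3$, so $\eta_v=10$. This is the plateau value reported in \cite{Mu25} as $k_{\max}$ grows. For $\alpha\le0.46$ we have $q_1q_2>4$, so $\eta_v=4$. The counts of about $60$ reported there for such $\alpha$ therefore cannot persist for large $n$.

The convexity asserted in \cite{Mu25} holds for the limit polygon but fails for the region itself. To see this, take $a_*=0$ as in that paper. The remainders in Theorem~\ref{th:single} then vanish, and the bifurcation curves are exactly
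\[
\mu_1=\alpha^k(1-\beta)+\frac{b}{4d_5}\,\alpha^{2k}(1-c_2\beta)^2,\qquad \beta=(1+\mu_2/\alpha)^k,
\]
with $b=1$ for $\SN_k$ and $b=-3$ for $\PD_k$. For $k=n$ both have second derivative $-n^2\alpha^{n-2}(1+o(1))$ along the region. Both are faces, and the region lies above one of them. So it is not convex for any large $n$.

\subsection{Four-parameter regions}

Now let $d=4$, so that $p=1$ and $\rho=\pm\alpha$. Define
\[
\Lambda=\log_{1/\alpha}n,\qquad
L_n=\begin{cases}\log_{1/\alpha}(n\log n),&\rho>0,\\ \frac12\log_{1/\alpha}n,&\rho<0,\end{cases}\qquad
\kappa=\frac{\partial\log|\sigma|}{\partial\nu_4}(0),
\]
and
\[
\mathcal Q_N=\{(u,v,s,t):\ -B<u\rho^{2j}+(v+sj)\rho^j+t<A,\ \ 0\le j\le N\}.
\]
On $\mathcal B$, the quantities $\bar\rho,\bar A,\bar B$ depend only on $t$, and differ from $\rho,A,B$ by $O(1/n)$ in $C^1$. We call a quantity \emph{negligible} if it is $O(e^{-cn})$. For $j\le2\Lambda$ the errors $e_j^\pm$ are negligible in $C^1$, and
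\begin{equation}\label{eq:dt}
\partial_t(\ell_j-\bar A-e_j^+)=1+o(1).
\end{equation}
The substitution $\xi\mapsto-\xi$, $A\leftrightarrow B$ exchanges the two sides of \eqref{eq:main}. It therefore suffices to give each argument for the upper inequalities.

\begin{theorem}\label{th:four}
Let $d=4$. There is a constant $C_0$ such that the following hold.

(i) Let $0\le j\le N$. If $j\le L_n-C_0$, then $\SN_{n-j}$ and $\PD_{n-j}$ are both faces. If $j\ge L_n+C_0$, then neither meets $\overline\cC_{n,N}$. Hence
\[
\eta_f=2\min(N,L_n)+O(1).
\]
Moreover, $\cC_{n,N}$ does not depend on $N$ once $N\ge L_n+C_0$.

(ii) With $\varepsilon_n=C\log n/n$ we have $(1-\varepsilon_n)\mathcal Q_N\subset\Xi_n(\cC_{n,N})\subset(1+\varepsilon_n)\mathcal Q_N$, and
\[
\vol\cC_{n,N}=\frac{\alpha^{4n}}{n\mathcal J}\Big(\int_{\mathcal Q_N}e^{-4\kappa t}\,d\xi\Big)\big(1+O(\varepsilon_n)\big).
\]
\end{theorem}

\begin{proof}
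\emph{Step 1: large indices are redundant.} Let $j\ge L_n+C_0$, and let $\xi\in\mathcal B$ satisfy the non-strict form of \eqref{eq:main} for all smaller indices. We show that it satisfies the strict form for the index $j$. By induction this gives the second and last assertions of (i).

Suppose that $\ell_j\ge\bar A+e_j^+$. By \eqref{eq:J}, $t(1-j/n)\ge A/2$. Thus $t\ge A/2$, and $n-j\ge cn$ because $t$ is bounded. All errors with index at most $j$ are then negligible. Comparing $\ell_j$ with $\ell_{j-l}$ gives
\begin{equation}\label{eq:gap}
g_j-g_{j-l}\ge\frac A{4n},\qquad 1\le l\le j.
\end{equation}
The case $l=1$ gives $j|\bar\rho|^j\ge c/n$. So $j=O(\log n)$, hence $|\bar\rho|^j\le2\alpha^j$, and hence $\alpha^{-j}\le Cn\log n$. For $\rho>0$ and large $C_0$ this is a contradiction.

For $\rho<0$ put $r=-1/\bar\rho>1$ and $\mathbf w_l=(1-(-r)^l,\ -l(-r)^l)$. Then
\[
g_j-g_{j-l}=u\bar\rho^{2j}(1-r^{2l})+\bar\rho^{j}\,(v+sj,\,-s)\cdot\mathbf w_l .
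\]
For odd $l$, the vector $\mathbf w_l$ lies in the positive quadrant and has slope $l/(1+r^{-l})$. The vector $-\mathbf w_2$ lies there too, with slope $2/(1-r^{-2})>2$. For a fixed large odd $l_*$, it follows that $-\mathbf w_2$ is a combination of $\mathbf w_1$ and $\mathbf w_{l_*}$ with bounded positive coefficients. The corresponding positive combination of \eqref{eq:gap} for $l=1,2,l_*$ eliminates $v$ and $s$. It gives $\alpha^{2j}\ge c/n$, which is again a contradiction.

\emph{Step 2: small indices give faces.} Let $w_i=(i+i_0)\bar\rho^i$ if $\rho>0$, where $i_0$ is a large constant, and let $w_i=\bar\rho^{2i}$ if $\rho<0$. The differences $w_i'=w_{i-1}-w_i$, $i\ge0$, are positive and satisfy $w_{i+1}'\le(1-c)w_i'$. For $j\le L_n-C_0$, the definition of $L_n$ gives $w_{j+1}'\ge c\,\alpha^{-C_0}/n$.

For $t\in[A/2,2A]$, choose $(u,v,s)$ so that
\[
g_i=-\frac{t\,w_i}{n\sqrt{w_j'w_{j+1}'}}\qquad\text{for all }i.
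\]
If $C_0$ is large, then $\xi\in\mathcal B$ and $-\omega/4\le g_i\le0$. So all lower inequalities hold strictly. Also
\[
\ell_i-\ell_{i-1}=\frac tn\bigg(\frac{w_i'}{\sqrt{w_j'w_{j+1}'}}-1\bigg),
\]
which is at least $c/n$ for $i\le j$ and at most $-c/n$ for $i>j$.

The continuous function $\ell_j-\bar A-e_j^+$ of $t$ is negative at $A/2$ and positive at $2A$. Choose a zero; it satisfies $t\le5A/4+o(1)$. At this point the upper inequalities with $i\ne j$ are strict. For $i\le n/2$ this holds because $\ell_i\le\ell_j-c/n$ and the errors are negligible. For $i>n/2$ it holds because $\ell_i\le t/2$. By \eqref{eq:dt}, $\SN_{n-j}$ is a face. This completes (i).

\emph{Step 3: shape and volume.} Let $N'=\min(N,\lfloor2\Lambda\rfloor)$. By (i), $\cC_{n,N}=\cC_{n,N'}$. For $j\le N'$, the inequalities \eqref{eq:main} differ from those of $\mathcal Q_{N'}$ by $O(\log n/n)$ on $\mathcal B$. If $N>N'$, the inequalities of $\mathcal Q_N$ with $j>N'$ differ from the one with $j=N'$ by $o(1/n)$. The inclusions follow. The volume formula follows from
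\[
|\det\partial\nu/\partial\xi|=n^{-1}|\bar\sigma|^{-4n}=n^{-1}\alpha^{4n}e^{-4\kappa t}\big(1+O(1/n)\big).\qedhere
\]
\end{proof}

For the GRHT map $\kappa=0$, and the integral is $\vol\mathcal Q_N$.

\subsection{Vertices of the four-parameter region}

\begin{theorem}\label{th:vert}
Let $d=4$ and $\rho>0$. Then
\[
\eta_v=2\,\#\{(i,l):\ 0\le i<l\le N,\ i+l\le\Lambda\}+O(\Lambda\log^2\Lambda).
\]
In particular, if $N+1\ge\Lambda$, then $\eta_v\sim\frac12(\log_{1/\alpha}n)^2$.
\end{theorem}

Most vertices come from two pairs of consecutive indices, as in Gale's evenness condition for cyclic polytopes \cite{Gale}. We need a quantitative form of this condition that tolerates the errors in \eqref{eq:main}.

\begin{proof}
Write $X\lessapprox Y$ for $|X|\le(\log n)^C|Y|$, and $X\approx Y$ if also $Y\lessapprox X$. Call an inequality in \eqref{eq:main} \emph{active} at a point if it holds there with equality. By Theorem~\ref{th:four}, every index that is active on $\overline\cC_{n,N}$ is less than $2\Lambda-1$. We regard $x\mapsto\ell_x-\bar A$ as an element of $\mathcal T=\mathcal T_{\bar\rho}$. Its constant term is $t-\bar A$, and its coefficient of $x$ is $-t/n$.

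\emph{Step 1: interpolation estimates.} Let $z_1\ge\dots\ge z_r$ be a sublist of $(1,1,\bar\rho,\bar\rho,\bar\rho^2)$. Attach the function $z^x$ to a simple entry $z$, and the functions $z^x,xz^x$ to a double entry. Let $D_z$ be the determinant of these functions at integers $0\le j_1<\dots<j_r$. Letting variables coalesce in the bialternant formula gives
\[
D_z(j_1,\dots,j_r)=D_z(0,\dots,r-1)\,S_\pi(z),\qquad \pi=(j_r-r+1,\dots,j_2-1,j_1),
\]
where $S_\pi$ is the Schur polynomial. This polynomial is a sum of $\prod_{a<b}(j_b-j_a)/(b-a)$ monomials, counted with repetition. One of them is $z^\pi$, and all their exponents are dominated by $\pi$ \cite[Ch.~I]{Mac}. So $z^\pi$ is the largest, and
\[
|D_z|\ge c\,z_1^{j_r}\cdots z_r^{j_1}.
\]
If $j_r\le2\Lambda$, then moreover $D_z\approx z_1^{j_r}\cdots z_r^{j_1}$ and $\partial_{\bar\rho}\log|D_z|=O(\log n)$.

Let $I=\{j_1<\dots<j_4\}\subset[0,2\Lambda]$. Interpolate bounded data on $I$ in the basis $1,\bar\rho^x,x\bar\rho^x,\bar\rho^{2x}$. The determinant is $\approx\alpha^{2j_1+j_2+j_3}$. Bounding the cofactors term by term shows that the four coefficients are, in this order,
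\begin{equation}\label{eq:coef}
\lessapprox1,\qquad\lessapprox\alpha^{-j_3},\qquad\lessapprox\alpha^{-j_3},\qquad\lessapprox\alpha^{-j_1-j_3}.
\end{equation}
In particular, negligible data have a negligible interpolant. The weights giving the constant term are ratios of two determinants $D_z$, so their $\bar\rho$-derivatives are $\lessapprox1$.

Let $H_I\in\mathcal T$ be the function that vanishes on $I$ and has coefficient $-1$ for $x$. It has three properties.
\begin{itemize}
\item[(a)] It is positive on $(j_1,j_2)\cup(j_3,j_4)$ and negative elsewhere off $I$. Indeed, its four zeros are simple, it has no others, and it tends to $-\infty$ as $x\to+\infty$.
\item[(b)] $H_I(x)\gtrapprox1$ for every integer $x\ge0$ outside $I$. Indeed, $|H_I(x)|$ is the modulus of the $5\times5$ determinant on $I\cup\{x\}$ divided by that of the $4\times4$ determinant on $I$. Adding a node does not increase any of the three smallest nodes.
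\item[(c)] Its other coefficients satisfy \eqref{eq:coef}, and that of $\bar\rho^{2x}$ is negative and $\approx\alpha^{-j_1-j_3}$. The size follows from Cramer's rule, whose numerator is $D_{(1,1,\bar\rho,\bar\rho)}\approx\alpha^{j_1+j_2}$. The sign follows from (a) as $x\to-\infty$.
\end{itemize}

\emph{Step 2: four active inequalities determine at most one point.} Their indices form a set $I$ of four elements, since the two sides of \eqref{eq:main} cannot both be active. The equations say that $t+g_x$ interpolates on $I$ the data $\bar A+tj/n+e_j^+$ or $-\bar B+tj/n+e_j^-$. They can be written as
\begin{equation}\label{eq:fix}
\xi=\Theta(t)+\mathcal E(\xi),
\end{equation}
where $\mathcal E$ comes from the errors and is negligible in $C^1$. By Step 1, $\Theta'=O(n^C)$, and the $t$-component of $\Theta'$ is $\lessapprox1/n$. Let $\xi,\xi'\in\mathcal B$ be two solutions. The $t$-component of \eqref{eq:fix} gives $|t-t'|\le Ce^{-cn}|\xi-\xi'|$. The full equation then gives $|\xi-\xi'|\le Cn^Ce^{-cn}|\xi-\xi'|$, so $\xi=\xi'$.

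\emph{Step 3: vertices with four active upper inequalities.} At such a vertex, with index set $I$,
\begin{equation}\label{eq:pure}
\ell_x-\bar A=\frac tnH_I(x)+R(x),
\end{equation}
where $R$ is a combination of $1,\bar\rho^x,x\bar\rho^x,\bar\rho^{2x}$ with negligible coefficients. The constant terms give $t=A+o(1)$. By (a) and (b), an integer in $(j_1,j_2)$ or $(j_3,j_4)$ would violate its upper inequality. Hence $I=\{i,i+1,l,l+1\}$ with $i+2\le l<N$. By (c), $u\approx\alpha^{-i-l}/n$. Since $u$ is bounded, $i+l\le\Lambda+C\log\Lambda$.

Conversely, let $I$ have this form, with $i+l\le\Lambda-C_1\log\Lambda$ for a large constant $C_1$. By \eqref{eq:coef}, $\Theta(t)=(0,0,0,A)+o(1)$ uniformly. Brouwer's theorem gives a solution $\xi=(0,0,0,A)+o(1)$ of \eqref{eq:fix}. At this point all lower inequalities are strict. The upper ones with index $x\notin I$ are strict as well: for $x\le n/2$ by \eqref{eq:pure}, (a) and (b), and for $x>n/2$ because $\ell_x\le A/2+o(1)$. By \eqref{eq:dt}, decreasing $t$ slightly leads into the region. So $\xi$ is a vertex, and its active set is exactly $I$.

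The number of these vertices is therefore
\[
\#\{(i,l):\ 0\le i<l\le N,\ i+l\le\Lambda\}+O(\Lambda\log\Lambda).
\]
The same count holds for the lower inequalities.

\emph{Step 4: mixed vertices are few.} Consider a vertex at which inequalities of both kinds are active. Then $g_j-g_{j'}=A+B+o(1)$ for some $j,j'$, so
\begin{equation}\label{eq:size}
c\le|(u,v,s)|\le C.
\end{equation}
By \eqref{eq:J}, an active upper index $j\ge J$ forces $t\ge A/2$, and an active lower index $j\geq J$ forces $t\le-B/2$. So all active indices $j\ge J$ are of one kind, say upper. Let $i$ and $l$ be two of them, with $i+3\le l<N$. We claim that
\begin{equation}\label{eq:sum}
i+l=\Lambda+O(\log\Lambda).
\end{equation}

The functions in $\mathcal T$ that vanish at $i$ and $l$ form a three-dimensional space. Those that are also nonpositive at $i\pm1$ and $l\pm1$ form a pointed cone. A generator of an extreme ray vanishes at two of these four points. These cannot be $i-1$ and $i+1$, since the generator would then have opposite signs at $l-1$ and $l+1$. Similarly they cannot be $l-1$ and $l+1$. By (a), the cone is generated by the four functions $H^{1},\dots,H^{4}$ of the form $H_{\{i,i\pm1,l,l\pm1\}}$.

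The function $\ell_x-\bar A$ satisfies the conditions defining the cone up to negligible errors. Subtract the negligible affine function that agrees with it at $i$ and $l$. By (a) and (b), adding a negligible positive multiple of $\sum_aH^a$ then puts it in the cone. Hence, up to negligible coefficients,
\[
\ell_x-\bar A=\sum_am_aH^a(x),\qquad m_a\ge0,\qquad \sum_am_a=t/n.
\]
By (c), there is no cancellation in the coefficient of $\bar\rho^{2x}$, and $|(u,v,s)|\approx\alpha^{-i-l}/n$. Together with \eqref{eq:size}, this proves \eqref{eq:sum}.

At each mixed vertex, choose four active inequalities that include both kinds. At most three of their indices are $\ge J$. The kinds, and the indices below $J$, can be chosen in $O(1)$ ways. The least index $i\ge J$, if there is one, can be chosen in $O(\Lambda)$ ways. Each further index $l$ is at most $i+2$, or equals $N$, or satisfies \eqref{eq:sum}. So it can be chosen in $O(\log\Lambda)$ ways. By Step 2 there are $O(\Lambda\log^2\Lambda)$ mixed vertices, which proves the formula.

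If $N+1\ge\Lambda$, the number of pairs $(i,l)$ is $\Lambda^2/4+O(\Lambda)$.
\end{proof}

\section{Conclusion}

Near a globally resonant tangency, the coexistence of consecutive single-round sinks is governed by the requirement that the sequence
\[
u\rho^{2j}+(v+sj)\rho^j+t(1-j/n)
\]
stay between $-B$ and $A$. With two or three parameters the last term is absent. The sequence then decays, and only boundedly many bifurcations reach the boundary of the region. With a fourth parameter, the decaying terms compete with a drift of size $1/n$ over a logarithmic range of indices. This produces logarithmically many faces and, for positive eigenvalues, about $\frac12(\log_{1/\alpha}n)^2$ vertices.

The results are asymptotic in $n$, and we have not estimated how large $n$ must be. The vertex counts in Theorems~\ref{th:two} and~\ref{th:vert} exclude the case of two negative eigenvalues. It also remains to treat multi-round sinks, and sets of periods that are not consecutive.

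\end{document}
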